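\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Locally Toroidal Regular Polytopes of Types $\{4,4,4\}$ and $\{3,6,3\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"unbaum asked for the classification of the finite universal locally toroidal regular polytopes. In rank $4$, two Schl\"afli types remained open. We settle the type $\{4,4,4\}$, proving a conjecture of McMullen and Schulte, and we settle the type $\{3,6,3\}$ for all but two pairs of parameters, up to duality.
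\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(p,q)$ be $(4,4)$ or $(3,6)$. We use the notation of \cite{ARP}. Thus the regular maps of type $\{p,q\}$ on the torus are written $\{p,q\}_{\bs}$ with $\bs=(k,0)$ or $(k,k)$, and $\{q,p\}_{\bs}$ is the dual map. If some abstract regular $4$-polytope has facets $\{p,q\}_{\bs}$ and vertex-figures $\{q,p\}_{\bt}$, then there is a universal one, denoted $\{\{p,q\}_{\bs},\{q,p\}_{\bt}\}$. We prove the following two theorems.

\begin{theorem}\label{main444}
Let $k>l\geq 3$ be odd. The universal polytope $\{\{4,4\}_{(k,0)},\{4,4\}_{(l,0)}\}$ exists, and it is finite if and only if $(k,l)=(5,3)$.
\end{theorem}

\begin{theorem}\label{main363}
Suppose that neither $\bs$ nor $\bt$ is $(1,1)$ or $(2,0)$ and that, up to order, $(\bs,\bt)$ is not $((3,0),(5,0))$ or $((2,2),(2,2))$. Then the universal polytope $\{\{3,6\}_{\bs},\{6,3\}_{\bt}\}$ exists. It is finite if and only if, up to order, $(\bs,\bt)$ is one of
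$$((3,0),(3,0)),\qquad ((3,0),(2,2)),\qquad ((3,0),(4,0)).$$
\end{theorem}

The problem of deciding which universal locally toroidal polytopes exist, and which are finite, was posed by Gr\"unbaum \cite{Gr}. In rank $4$ there are seven Schl\"afli types up to duality, and five of them are classified in \cite[Chapters 10 and 11]{ARP}. So is the type $\{4,4,4\}$, except for the parameters in Theorem~\ref{main444}, whose statement was conjectured by McMullen and Schulte \cite[Section 10C]{ARP}. For the type $\{3,6,3\}$, only some small cases and sparse families were known \cite[Sections 11E and 11H]{ARP}. Both types appear in the problem list \cite{SW} and, as far as we know, have remained open.

The four finite polytopes in the theorems are known (see \cite{CW} and \cite{ARP}), and we quote their existence and finiteness. Everything else is proved here, without a computer. Theorem~\ref{main444} completes the type $\{4,4,4\}$. The parameters $(1,1)$ and $(2,0)$ omitted from Theorem~\ref{main363} are degenerate, see Remark~\ref{rem:small}. We have not been able to decide the two pairs excluded from Theorem~\ref{main363}. They are what is left of Gr\"unbaum's problem in rank $4$.

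Our approach comes from the classification of principal congruence link complements by Baker, Goerner and Reid \cite{BGR}, see also \cite{Go}. They divide a Bianchi group by the parabolic elements of level $I$ and ask how large the quotient $B(I)$ is. The $6$-Theorem disposes of the large levels, and most of the other levels which fail do so because a finite cover has homology that does not come from its cusps. The group of a locally toroidal polytope is a quotient of the same kind. Now, however, there are two cusps with independent levels. In general there is no congruence quotient to compare with, and infinitely many cases have a short slope at one cusp.

General Dehn filling theorems \cite{FM,GM,Os} apply when both parameters are large. To reach the small ones, we fill one cusp first, obtain a CAT(0) complex, and fill the other by means of planar diagrams and a weight test in the sense of \cite{Ge,MW}. For the type $\{4,4,4\}$ this is close in spirit to cubical small cancellation theory \cite{Wi}, but the decisive case $(k,l)=(7,3)$ has only seven pieces and needs a parity argument. For the type $\{3,6,3\}$, case (C) below amounts to the systolic condition of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}.

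Section~\ref{sec:homology} treats two pairs for which we use homology instead of curvature. Section~\ref{sec:Y} reduces all other pairs to one proposition, which is proved in Sections~\ref{sec:diagrams}--\ref{sec:363}. The cases are tabulated in Section~\ref{sec:table}.

\section{Notation and preliminaries}\label{sec:prelim}

Let $W=[p,q,p]$ be the Coxeter group on $\rho_0,\dots,\rho_3$ in which $\rho_0\rho_1$, $\rho_1\rho_2$, $\rho_2\rho_3$ have orders $p,q,p$ and the other pairs of generators commute. It is the reflection group of a tetrahedron in $\mathbb H^3$ with two ideal vertices, and is commensurable with $\PSL(2,\Z[\eta])$, where $\eta=e^{2\pi i/q}$. The two cusp groups are
$$F=\langle\rho_0,\rho_1,\rho_2\rangle\qquad\mbox{and}\qquad V=\langle\rho_1,\rho_2,\rho_3\rangle .$$
Identify the translation subgroup of each with $\Z[\eta]$, and associate the ideal $\langle a+b\eta\rangle$ to the parameter $(a,b)$. This gives normal subgroups $P_F(\bs)$ of $F$ and $P_V(\bt)$ of $V$, whose quotients are the groups of the two toroidal maps. Let $N(\bs,\bt)$ be the normal closure in $W$ of these two subgroups and put
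$$B(\bs,\bt)=W/N(\bs,\bt).$$

By \cite[Sections 2E and 4A]{ARP}, the universal polytope exists if and only if the following conditions hold:
\begin{itemize}
\item $F/P_F(\bs)$ and $V/P_V(\bt)$ inject into $B(\bs,\bt)$;
\item their images intersect in the image of $\langle\rho_1,\rho_2\rangle$.
\end{itemize}
In that case $B(\bs,\bt)$ acts simply transitively on its flags. Interchanging $\bs$ and $\bt$ gives the dual polytope.

\section{Cases decided by homology}\label{sec:homology}

In this section $W=[3,6,3]$. The elements
$$r_0=\rho_0,\qquad r_1=\rho_1,\qquad r_2=\rho_2\rho_1\rho_2,\qquad r_3=\rho_3r_2\rho_3$$
are the reflections in the faces of a regular ideal tetrahedron. The group $W$ is the semidirect product of this reflection group with $\langle\rho_2,\rho_3\rangle\cong S_3$, which fixes $r_0$ and permutes the other $r_i$. The element $r_0r_1r_2r_1$ is a translation of $F$ of type $(1,0)$, and $r_1r_2r_3r_2$ is a translation of $V$ of type $(1,1)$. Hence $B((k,0),(2,2))=H_k\rtimes S_3$, where
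$$H_k=\langle\, r_0,\dots,r_3 \mid r_i^2,\ (r_ir_j)^3,\ (r_0r_1r_2r_1)^k,\ (r_0r_2r_3r_2)^k,\ (r_0r_3r_1r_3)^k,\ (r_1r_2r_3r_2)^2\,\rangle .$$

Let $\sgn$ be the character of $H_k$ sending each $r_i$ to $-1$. For a finite-dimensional complex representation $U$ of $H_k$, let $m(U)$ be the dimension of its $\sgn$-eigenspace. Let $U^J$ be the subspace fixed by all $r_j$ with $j\in J$, and put
$$\chi(U)=\sum_{|J|=3}\dim U^J-\sum_{|J|=2}\dim U^J+\sum_{|J|=1}\dim U^J-\dim U .$$
The following test is in the spirit of Scott's inequality \cite{Sc}.

\begin{lemma}\label{lem:euler}
If $\chi(U)+m(U)<0$ for some $U$, then $H_k$ is infinite.
\end{lemma}

\begin{proof}
Let $X$ be the complex whose simplices of dimension $3-|J|$ are the cosets of the subgroups $\langle r_j : j\in J\rangle$, $|J|\leq 3$. Since $H_k$ is the direct limit of these subgroups, $X$ is simply connected \cite[Chapter II.12]{BH}. The cochain complex $\mathrm{Hom}_{H_k}(C_*(X),U)$ has Euler characteristic $\chi(U)$. If $H_k$ is finite, its first cohomology is $\mathrm{Hom}_{H_k}(H_1(X),U)=0$, and its third cohomology $U/\sum_iU^{\{i\}}$ has dimension $m(U)$. Thus $\chi(U)\geq-m(U)$.
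\end{proof}

We build $U$ from reflection representations of the kind used in \cite[Chapters 9 and 11]{ARP}. In a field of characteristic other than $3$, choose $\theta_1,\theta_2,\theta_3\neq1$ with $\theta_i^k=1$ and $\theta_1\theta_2\theta_3=-1$. Put
$$a_{ii}=-2,\qquad a_{01}=a_{02}=a_{03}=1,\qquad (a_{12},a_{23},a_{31})=(\theta_1,\theta_2,\theta_3),\qquad a_{ji}=a_{ij}^{-1}\quad (i\neq j).$$
Let $R=R(\theta_1,\theta_2,\theta_3)$ have basis $e_0,\dots,e_3$, with $r_i(e_j)=e_j+a_{ij}e_i$. Then $r_i^2=(r_ir_j)^3=1$ on $R$.

The minor of $(a_{ij})$ on $\{0,1,2\}$ is $\theta_1+\theta_1^{-1}-2\neq0$. So under $\langle r_0,r_1,r_2\rangle$ the space $R$ is the sum of a trivial line and the span $T(\theta_1)$ of $e_0,e_1,e_2$. In suitable coordinates on $T(\theta)$, the three generators send $(x,y,z)$ to
$$(y,x,z),\qquad (x,z,y),\qquad (\theta^{-1}z,y,\theta x).$$
They generate the irreducible monomial group $G(n,n,3)$ of order $6n^2$, where $n$ is the order of $\theta$, and $r_0r_1r_2r_1$ has order $n$. Since $\theta$ is the trace of $(r_0-1)(r_1-1)(r_2-1)$, the representation $T(\theta')$ is dual to $T(\theta)$ exactly when $\theta\theta'=1$. The same applies to the triples $\{0,2,3\}$ and $\{0,3,1\}$ with $\theta_2$ and $\theta_3$ and, in characteristic $0$, to $\{1,2,3\}$ with $\theta=-1$.

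In any characteristic, $a_{13}+a_{12}a_{23}=a_{31}+a_{32}a_{21}=0$. So $r_1$ and $r_2r_3r_2$ commute. They are distinct, and so $\langle r_1,r_2,r_3\rangle$ acts as $S_4$, with $r_i=(i\,4)$. In particular, $R$ is a representation of $H_k$.

\begin{lemma}\label{lem:special}
For $k=4$ and $k=5$, the polytope $\{\{3,6\}_{(k,0)},\{6,3\}_{(2,2)}\}$ exists and is infinite.
\end{lemma}

\begin{proof}
For $k=4$, work over $\C$ and let $U=R(i,-i,-1)\otimes R(i,-1,-i)$. Then $\dim U^J$ is $10$ for $|J|=1$ and $5$ for $|J|=2$. For the three triples containing $0$, the products $\theta\theta'$ are $-1,i,i$, so $\dim U^J=1$. For $J=\{1,2,3\}$ it is $2$. Hence
$$\chi(U)=5-30+40-16=-1 .$$
Also $m(U)=0$: a generator has trace $1$ on $T(\theta')$ and trace $-1$ on $T(\theta)^*\otimes\sgn$, so $\sgn$ does not occur in the restriction of $U$ to $\langle r_0,r_1,r_2\rangle$.

For $k=5$, let $\zeta\in\F_{16}$ have order $5$ and let $R=R(\zeta,\zeta,\zeta^3)$. The matrix $(a_{ij})$ is Hermitian for $\F_{16}/\F_4$, with determinant $1+\sum_i(\theta_i+\theta_i^{-1})=\zeta+\zeta^4\neq0$. The $r_i$ are unitary transvections for this form. By G\'erardin \cite[Corollary 4.9.2]{Ger}, the unitary group of a non-degenerate $n$-dimensional Hermitian space over $\F_{b^2}$ has a complex representation with character $g\mapsto(-1)^n(-b)^{d(g)}$, where $d(g)=\dim\ker(g-1)$. Thus $H_5$ has a representation $U$ with character
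$$g\mapsto\sgn(g)\,(-4)^{d(g)} .$$

A product of $j$ transvections along independent vectors has $d=4-j$. So $\dim U^J$ is $(256+64)/2=160$ for $|J|=1$ and $(256+3\cdot64+2\cdot16)/6=80$ for $|J|=2$. For $S_4$ we obtain
$$\dim U^{\{1,2,3\}}=\tfrac1{24}(256+6\cdot64+11\cdot16+6\cdot4)=35,\qquad m(U)\leq\tfrac1{24}(256-6\cdot64+11\cdot16-6\cdot4)=1 .$$
Each other triple acts as $G(5,5,3)$, and $d$ can be read from the monomial matrices. Of the $24$ non-trivial diagonal elements, $12$ have $d=2$ and $12$ have $d=1$. The $50$ elements permuting the coordinates cyclically have $d=2$. Of the $75$ odd elements, $15$ have $d=3$ and $60$ have $d=1$. For these triples, therefore,
$$\dim U^J=\tfrac1{150}(256+12\cdot16-12\cdot4+50\cdot16+15\cdot64+60\cdot4)=16 .$$
Hence $\chi(U)=35+48-480+640-256=-13$. In both cases Lemma~\ref{lem:euler} shows that $H_k$ is infinite.

In both cases $\theta_1$ has order $k$. So $\langle r_0,r_1,r_2\rangle$ and $\langle r_1,r_2,r_3\rangle$ have their full orders $6k^2$ and $24$ in $H_k$, which gives the first condition of Section~\ref{sec:prelim}. The former group acts trivially on $R/\langle e_0,e_1,e_2\rangle$ and so does not contain $r_3$. Since $S_3$ is maximal in $S_4$, the two groups meet in $\langle r_1,r_2\rangle$. This gives the second condition.
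\end{proof}

\begin{remark}\label{rem:small}
If one parameter is $(1,1)$ or $(2,0)$, that relation alone makes the group finite. Indeed, the relation $r_1r_2r_3r_2=1$ turns $\langle r_0,\dots,r_3\rangle$ into a quotient of $G(3,3,3)$. The relations $(r_0r_ir_jr_i)^2=1$ make $r_1$, $r_0$, $r_0r_2r_0$, $r_2r_3r_2$ satisfy the Coxeter relations of $S_5$. So $|B(\bs,\bt)|$ divides $324$ or $720$. The polytopes that arise are listed in \cite[Section 11E]{ARP}.
\end{remark}

\section{Filling one cusp at a time}\label{sec:Y}

From now on we are in one of the following cases:
\begin{itemize}
\item[(A)] $W=[4,4,4]$, $\bs=(k,0)$ and $\bt=(l,0)$ with $k,l\geq4$;
\item[(B)] $W=[4,4,4]$, $\bs=(k,0)$ and $\bt=(l,0)$ with $k\geq7$ and $l=3$;
\item[(C)] $W=[3,6,3]$, $\bs=(k,0)$ with $k\geq6$ or $\bs=(k,k)$ with $k\geq3$, and $\bt\neq(1,1),(2,0)$;
\item[(D)] $W=[3,6,3]$ and $\bs,\bt\in\{(4,0),(5,0)\}$.
\end{itemize}
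Let $G_{\bt}$ be the quotient of $W$ by the normal closure of $P_V(\bt)$ alone, let $\overline V=V/P_V(\bt)$, and let $L$ be the edge graph of the map $\{q,p\}_{\bt}$. By a \emph{face} of $L$ we mean a face of this map. We construct a CAT(0) complex $Y$ on which $G_{\bt}$ acts, with two invariant families of convex subcomplexes, the \emph{facets} and the \emph{small cells}. A \emph{cell} is a member of either family.

\subsection{The complex for $\{4,4,4\}$}
Here $L$ is the $l\times l$ grid on the torus. The group $G_{\bt}$ is obtained from $\overline V$ by adjoining an involution $\rho_0$ which commutes with the vertex stabilizer $\langle\rho_2,\rho_3\rangle$ and with $\rho_1\rho_0\rho_1$. Thus $G_{\bt}=W_L\rtimes\overline V$, where $W_L$ is the right-angled Coxeter group generated by the vertices of $L$, adjacent vertices commuting. This is an instance of the twisting construction in \cite[Chapter 8]{ARP}.

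Let $Y$ be the Davis complex of $W_L$, a CAT(0) cube complex with vertex set $W_L$ \cite{Da}. The facets are the square-tiled planes spanned by the cosets $yW_J$, where $J$ is a face of $L$. The small cells are the cubes spanned by the cosets $yW_J$, where $J$ is a maximal clique. For $l\geq4$ these cliques are the edges of $L$, and the small cells are squares. For $l=3$ they are the rows and columns of $L$, and the small cells are $3$-cubes.

Two cells $yW_J$ and $yW_{J'}$ meet in $yW_{J\cap J'}$. So distinct cells that meet do so in a vertex, an edge or a square. If they meet in a square, one of them is a facet.

\subsection{The complex for $\{3,6,3\}$}
Here $L$ has girth $6$, and two faces of $L$ are disjoint or share exactly one edge. The group $G_{\bt}$ is the direct limit of the triangle of groups with vertex groups $\overline V$, $\langle\rho_0,\rho_2,\rho_3\rangle$, $\langle\rho_0,\rho_1,\rho_3\rangle$ and face group $\langle\rho_3\rangle$. Its angles are $\pi/6$, $\pi/2$, $\pi/3$. By the Gersten--Stallings theorem \cite[Theorem II.12.28]{BH}, the three groups inject and the development is CAT(0). The development is the barycentric subdivision of a complex $Y$ of equilateral triangles whose vertex links are copies of $L$. These triangles are the small cells.

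The natural $F$-equivariant map from the tiled plane $\{3,6\}$ to $Y$ sends each vertex link onto a face of $L$. It is therefore a local isometry, and hence an isometric embedding \cite[Proposition II.4.14]{BH}. The facets are the translates of its image. Those through a given vertex correspond to the faces of $L$. By convexity, distinct facets that meet do so in a vertex or a triangle.

\subsection{The second filling}
In both types, $\overline V$ is the stabilizer of a vertex $y_0$, and $F$ embeds in $G_{\bt}$ as the stabilizer of a facet $\Pi_0$ containing $y_0$. For a facet $\Pi=g\Pi_0$, put $P_\Pi=gP_F(\bs)g^{-1}$. This group acts freely on $\Pi$ by translations.

\begin{proposition}\label{prop:main}
Let $G$ be a group acting on $Y$ through a homomorphism $G\to G_{\bt}$. For each facet $\Pi$, let $\Lambda_\Pi<G$ map isomorphically onto $P_\Pi$, and assume that $g\Lambda_\Pi g^{-1}=\Lambda_{g\Pi}$ for all $g\in G$. Let $n$ lie in the subgroup generated by all the $\Lambda_\Pi$. If a facet $\Pi$ contains both a vertex $y$ and its image $ny$, then $n\in\Lambda_\Pi$.
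\end{proposition}

We first show that this is all we need.

\begin{lemma}\label{lem:conclusion}
In cases {\rm(A)--(D)}, the universal polytope exists and is infinite.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $G_{\bt}\to B(\bs,\bt)$, which is generated by the $P_\Pi$. Apply Proposition~\ref{prop:main} with $G=G_{\bt}$. It gives $N\cap F=P_F(\bs)$ and $N\cap\overline V=1$. If $f\in F$ and $g\in\overline V$ have the same image, then $fg^{-1}\in N$ sends $y_0$ into $\Pi_0$. So $fg^{-1}\in P_F(\bs)$ and $g\in F\cap\overline V=\langle\rho_1,\rho_2\rangle$. Hence the polytope exists.

Suppose that $B(\bs,\bt)$ is finite. Every finite subgroup of $W$ is conjugate into $\langle\rho_1,\rho_2\rangle$, $\langle\rho_0,\rho_2,\rho_3\rangle$ or $\langle\rho_0,\rho_1,\rho_3\rangle$. These groups embed in $G_{\bt}$ and keep $y_0$ inside $\Pi_0$, so they meet $N$ trivially. Thus $\mathbb H^3/N(\bs,\bt)$ is the interior of a compact orientable $3$-manifold $M$. Its boundary consists of $c_F\geq1$ tori corresponding to the $N$-orbits of facets, and $c_V$ tori whose groups are conjugates of $P_V(\bt)$.

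Let $A$ be the first homology of the union of the $c_F$ facet tori. Each $\lambda\in P_\Pi$ has a class $[\lambda]\in A$, which is unchanged by conjugation in $N$. Apply Proposition~\ref{prop:main} again, with
$$G=N\times A\qquad\mbox{and}\qquad\Lambda_\Pi=\{(\lambda,[\lambda]):\lambda\in P_\Pi\}.$$
Since $A$ acts trivially on $Y$, the subgroup generated by the $\Lambda_\Pi$ meets $A$ trivially. So it is the graph of a homomorphism $N\to A$. This gives a map $H_1(M)\to A$ which is the identity on the homology of the facet tori and zero on that of the other tori.

Consequently the kernel of $H_1(\partial M;\Q)\to H_1(M;\Q)$ lies in the homology of the other $c_V$ tori. By Poincar\'e duality, this kernel is isotropic of dimension $c_F+c_V$. But an isotropic subspace of the homology of $c_V$ tori has dimension at most $c_V$. This contradiction shows that $B(\bs,\bt)$ is infinite.
\end{proof}

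\section{Diagrams}\label{sec:diagrams}

We keep the notation of Proposition~\ref{prop:main} and put $\Lambda_C=1$ for each small cell $C$.

\subsection{Definition}
Let $\Gamma\subset S^2$ be a finite connected graph with at least one edge. Loops and multiple edges are allowed. Each edge has two \emph{sides}, and between consecutive edges at a vertex there is a \emph{corner}. Sides and corners lift to the universal covering tree $\widetilde\Gamma$.

A \emph{diagram} consists of such a graph with one distinguished corner, a homomorphism $\varphi:\pi_1(\Gamma)\to G$, and a $\varphi$-equivariant labelling of the vertices of $\widetilde\Gamma$ by vertices of $Y$ and of its sides by cells. We require:
\begin{enumerate}
\item both cells on an edge contain the labels of both its ends;
\item the two sides at a corner carry the same cell, unless the corner lies over the distinguished one.
\end{enumerate}
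The vertex and the face at the distinguished corner are the \emph{base vertex} and the \emph{outer face}. The other vertices are \emph{ordinary} and the other faces are \emph{inner}.

Lift the boundary walk of a face to $\widetilde\Gamma$, starting at the distinguished corner in the case of the outer face. By (2), all sides along the lift carry one cell $C$. We speak of a \emph{facet face} or a \emph{small face} according to the type of $C$, and likewise for corners. The \emph{holonomy} of the face is the image under $\varphi$ of the deck transformation taking the start of the lift to its end. The last requirement is:
\begin{enumerate}
\item[(3)] the holonomy of each inner face lies in the corresponding group $\Lambda_C$.
\end{enumerate}
A diagram is \emph{bad} if the holonomy of its outer face does not lie in the corresponding $\Lambda_C$. When discussing a vertex or a face, we work in a fixed lift and name vertices by their labels.

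The simplicial complex whose simplices are the sets of vertices lying in a common small cell is homotopy equivalent to $Y$, and so is simply connected. Hence a polygon with trivial holonomy, each of whose edges has its ends in a common small cell, can be subdivided into small faces. We call this \emph{filling} the polygon.

\begin{lemma}\label{lem:exists}
If Proposition~\ref{prop:main} fails, there is a bad diagram.
\end{lemma}

\begin{proof}
Let $n,y,\Pi$ be a counterexample, and write $n=\lambda_1\cdots\lambda_m$ with $1\neq\lambda_i\in\Lambda_{\Pi_i}$. Draw $m$ circles joined by arcs to a base vertex labelled $y$. Label the $i$-th arc by an edge path from $y$ to a vertex $y_i\in\Pi_i$. Label the $i$-th circle by an edge path in $\Pi_i$ from $y_i$ to $\lambda_iy_i$, and give its inside the cell $\Pi_i$ and holonomy $\lambda_i$.

Surround all this by a circle through the base vertex, labelled by an edge path in $\Pi$ from $y$ to $ny$ (a single edge if $ny=y$). Its outside is the outer face, with cell $\Pi$ and holonomy $n$. The remaining polygon has trivial holonomy, and we fill it.
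\end{proof}

\subsection{Minimal diagrams}
The \emph{complexity} of a diagram is the triple consisting of the number of facet faces, the number of sides carrying small cells, and the number of edges. We order triples lexicographically.

\begin{lemma}\label{lem:minimal}
A bad diagram of least complexity has the following properties.
\begin{enumerate}
\item[(a)] No edge separates $\Gamma$. The two sides of an edge carry distinct cells, and its two ends have distinct labels.
\item[(b)] Ordinary vertices have degree at least $3$. Inner small faces have at least $3$ sides. Inner facet faces have non-trivial holonomy.
\item[(c)] Let $vu$ and $vu'$ be consecutive edges at an ordinary vertex. Then $u\neq u'$. If the corner between them is small and the other side of $vu$ carries a facet $\Pi$, then $u'\notin\Pi$.
\item[(d)] Let $v$ be an ordinary vertex of degree $3$. Relabelling $v$ by any vertex common to its three cells gives another bad diagram of least complexity. In particular, no neighbour of $v$ lies in all three cells.
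\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that an edge $e$ separates. Let $\Gamma'$ be the component of $\Gamma-e$ not containing the base vertex, and let $C$ be the cell along the walk around $\Gamma'$. Either $\Gamma'$ is a point, or it is a smaller diagram with its distinguished corner where $e$ was attached. So the holonomy around $\Gamma'$ lies in $\Lambda_C$. Deleting $e$ and $\Gamma'$ changes the holonomy of the surrounding face by an element of $\Lambda_C$, and leaves a smaller bad diagram.

Thus every edge lies between two different faces. If both its sides carried the same cell $C$, we could delete it. The two holonomies would be multiplied, and at least one lies in $\Lambda_C$, so we would obtain a smaller bad diagram.

Suppose that the ends of $e$ have the same label. If $e$ is not a loop, contract it. If $e$ is a loop, its holonomy $g$ fixes that label. Let $\Delta$ be the disc bounded by $e$ which does not contain the outer face, and let $C$ be the cell on that side of $e$. If there are no edges inside $\Delta$, then $g\in\Lambda_C$. Otherwise the edges inside $\Delta$ form a smaller diagram, with distinguished corner in place of $e$. It is not bad, and the face of $\Gamma$ inside $\Delta$ along $e$ has holonomy in $\Lambda_C$, so again $g\in\Lambda_C$. As $\Lambda_C$ acts freely on $C$, we have $g=1$. Deleting $e$ and everything inside $\Delta$ leaves a smaller bad diagram.

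(b) An ordinary vertex of degree $1$ and an inner small face with one side are excluded by (a). An ordinary vertex of deg 2 can be erased. An inner small face with two sides can be collapsed to an edge. By (a) and Section~\ref{sec:Y}, the ends of every edge lie in a common small cell. So an inner facet face with trivial holonomy can be filled, which lowers the number of facet faces.

(c) The two edges are distinct in $\Gamma$, since by (b) no inner face has just one side. Suppose that $u'$ lies in the cell $C'$ on the far side of $vu$. Slide the end of the edge $vu$ from $v$ along $vu'$, so that it becomes an edge $u'u$. This transfers one side of $vu'$ to the face labelled $C'$ and changes no holonomy. If the corner was small and $C'$ is a facet, the complexity drops. If $u=u'$, we remove the new edge as in (a), and the net effect is again to lower the complexity.

(d) The first statement is clear. There is no loop at $v$, as the third edge would then separate. So relabelling $v$ does not affect its neighbours, and the second statement follows from (a).
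\end{proof}

\subsection{The weight test}
Fix a bad diagram of least complexity. We will assign to each corner an angle between $0^\circ$ and $180^\circ$. Its \emph{exterior angle} is $180^\circ$ minus its angle. The distinguished corner receives $180^\circ$, and all other corners at the base vertex receive $0^\circ$. We will choose the remaining angles so that:
\begin{itemize}
\item[(V)] the angles at each ordinary vertex sum to at least $360^\circ$;
\item[(F)] the exterior angles of each inner face sum to at least $360^\circ$.
\end{itemize}
Define the curvature of a vertex or a face to be $360^\circ$ minus the corresponding sum. By Euler's formula, the total curvature is $720^\circ$. The base vertex has curvature $180^\circ$, and the outer face has curvature at most $360^\circ$. So (V) and (F) give a contradiction, and Proposition~\ref{prop:main} follows from Lemma~\ref{lem:exists}.

In the next two sections, (a)--(d) refer to Lemma~\ref{lem:minimal}.

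\section{Angles for the type $\{4,4,4\}$}\label{sec:444}

The \emph{piece} of an edge of the diagram is the intersection of its two cells. By (a), it is an edge or a square of $Y$. Identify the vertex set of a facet with $\Z^2$. Each side of a facet face changes each coordinate by at most $1$. So by (b), an inner facet face has at least $k$ sides.

Call an inner small face \emph{thin} if it has three sides and no corner at the base vertex. The labels of a thin face are three distinct vertices of a square or cube, at mutual edge distance at most $2$. So these distances are $1,1,2$ or $2,2,2$. In the first case the diagonal side borders a facet containing all three vertices, contrary to (c). Thus:
\begin{equation}\label{eq:thin}
\mbox{each side of a thin face is the diagonal of a square, and borders a facet face.}
\end{equation}
In particular, thin faces occur only if $l=3$.

At an ordinary vertex $v$ of degree $3$, the three cells are the cosets $vW_{J}$ for three subsets $J$ of $L$. By (a), these subsets are distinct and meet pairwise.

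\subsection{Case (A)}
We claim that no ordinary vertex $v$ has degree $3$. Each of the three subsets of $L$ is a product of two sets, each a vertex or an edge of an $l$-cycle. Since $l\geq4$ and the subsets meet pairwise, they have a common vertex $a$. If two of them meet only in $a$, the edge between those two faces ends at $va$, contrary to (d). Otherwise any two of them share an edge of $L$ at $a$. They are then an edge of $L$ and the two faces containing it, contrary to (c).

Assigning $90^\circ$ to all corners at ordinary vertices now gives (V) and (F).

\subsection{Case (B): vertices}
Here $L$ has vertex set $(\Z/3)^2$. A row or column meets a face of $L$ in an edge or not at all. So the piece between a facet face and a small face is always a square.

\begin{lemma}\label{lem:three}
An ordinary vertex $v$ of degree $3$ is of one of the following two types.
\begin{itemize}
\item[I.] It has two facet corners and one small corner, and the small face is not thin. The two pieces at each facet corner are distinct squares with a common edge.
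\item[II.] It has three facet corners. At none of them are the two pieces distinct squares with a common edge.
\end{itemize}
\end{lemma}

\begin{proof}
Three distinct rows and columns cannot meet pairwise. If a row and a column both meet a face of $L$, then their common vertex lies in that face. So if $v$ had two small corners, the edge between them would lie in the facet at the third corner, contrary to (c).

Suppose that the cells at $v$ are a cube $C$ and facets $\Pi,\Pi'$. The squares $Q=\Pi\cap C$ and $Q'=\Pi'\cap C$ are distinct by (c), so they meet in an edge $vw$ of $C$. The vertex $w$ lies in all three cells, so by (d) the edge between the two facet faces does not end at $w$. Hence $\Pi\cap\Pi'$ is a square containing $vw$. It differs from $Q$ and $Q'$, because $\Pi\cap\Pi'\cap C=vw$. If the small face were thin, relabelling $v$ by $w$ would turn its side in $Q$ from a diagonal into an edge of $Q$. This contradicts (d) and \eqref{eq:thin}. So $v$ has type I.

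Finally, suppose that the cells are three facets, and that the two pieces at one corner are distinct squares with a common edge. Up to symmetry, the three faces of $L$ are
$$\{0,1\}\times\{0,1\},\qquad \{2,0\}\times\{0,1\},\qquad \{0,1\}\times\{2,0\}.$$
The last two meet only in $(0,0)$, which lies in the first. This contradicts (d).
\end{proof}

Assign $60^\circ$ to the corners of thin faces and $90^\circ$ to all other small corners at ordinary vertices. A facet corner at an ordinary vertex receives the angle in Table~\ref{tbl:angles}, where $j\leq2$ is the number of its two edges that border a thin face. Its \emph{excess} is its exterior angle minus $45^\circ$.

\begin{table}[h]
\caption{Facet corners in case (B).\label{tbl:angles}}
\begin{tabular}{|c||c|c|}
\hline
Vertex & Angle & Excess\\ \hline\hline
type I & $135^\circ$ & $0^\circ$\\ \hline
type II & $120^\circ$ & $15^\circ$\\ \hline
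degree $\geq4$ & $90^\circ+15^\circ j$ & $45^\circ-15^\circ j$\\ \hline
\end{tabular}
\end{table}

The angles at a vertex of type I or II sum to $360^\circ$. At a vertex of larger degree, each thin corner lies between two facet corners, so the angles average $90^\circ$. This proves (V). Condition (F) is clear for small faces.

\subsection{Case (B): facet faces}
All excesses are non-negative. So (F) holds for an inner facet face with at least $8$ sides, and for one with a corner at the base vertex. There remains a face with $7$ sides and only ordinary vertices, which can occur only for $k=7$. We must show that its total excess is at least $45^\circ$.

Suppose not. Then at most two of its corners are not of type I. If some side borders a thin face, both ends of that side have degree at least $4$, and the other five corners have type I. The two neighbouring sides then do not border thin faces. So $j=1$ at both ends and the total excess is $60^\circ$. Thus no side borders a thin face. A vertex of degree at least $4$ would now contribute $45^\circ$, so all seven corners have type I or II.

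Each corner of type I belongs to exactly one side bordering a small face, and both ends of such a side have type I. So the number of corners of type I is even. It is at least five, and so there is exactly one corner of type II.

Lift the boundary of the face, starting at this corner. Let $\lambda\in7\Z^2$ be the holonomy, and let $Q_1,\dots,Q_7$ be the successive pieces. By Lemma~\ref{lem:three}, they are squares and consecutive ones share an edge. Since $\lambda\neq0$, we may assume that the first coordinate increases by $1$ along every side. The $Q_i$ then lie in consecutive columns of the facet, and hence in a single row. The two pieces at the corner of type II are $Q_7$ and $\lambda Q_1$. They have a common vertex, which forces $\lambda=(7,0)$. But then they are distinct squares with a common edge, contrary to Lemma~\ref{lem:three}. This proves (F).

\section{Angles for the type $\{3,6,3\}$}\label{sec:363}

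Here every edge of the diagram maps to an edge of $Y$. So an inner facet face has at least $k$ sides if $\bs=(k,0)$, and at least $2k$ sides if $\bs=(k,k)$. We assign $60^\circ$ to all small corners at ordinary vertices, which gives (F) for small faces.

Let $T$ be the triangulated torus obtained by coning each hexagonal face of $L$ to a new vertex, its \emph{centre}. The universal cover of $T$ is the regular triangular tiling, and the centres form one colour class of its proper $3$-colouring. A closed edge path in $T$ which is not null-homotopic has length at least $2l$ if $\bt=(l,0)$, and at least $3l$ if $\bt=(l,l)$. This length is at least $6$ in case (C), and at least $8$ in case (D).

The corners at an ordinary vertex $v$ define a closed edge path $\gamma_v$ in $T$. A small corner contributes an edge of $L$, and a facet corner contributes two edges passing through the centre of its hexagon. Let $w(v)$ be the length of $\gamma_v$. A facet corner is \emph{acute}, \emph{obtuse} or \emph{straight} according as its two edges make an angle of $60^\circ$, $120^\circ$ or $180^\circ$ in the facet.

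\begin{lemma}\label{lem:hex}
Suppose that $\gamma_v$ is null-homotopic. Then $w(v)\geq6$. If $w(v)=6$, then $\gamma_v$ is the hexagon around a vertex of $T$. If $w(v)=7$, then $v$ has an acute facet corner.
\end{lemma}

\begin{proof}
Assume that $w(v)\leq7$, and lift $\gamma_v$ to the plane. By (a) and (c), it does not backtrack, and it can make an angle of $60^\circ$ only at a centre. So it has no closed subpath of length at most $3$, and is therefore a simple polygon.

A simple lattice polygon of length at most $6$ is either the hexagon around a vertex, or the boundary of a union of at most four triangles. The latter are the triangle, the rhombus, the trapezoid, the triangle of side $2$, the $2\times1$ parallelogram, and the fan of four triangles around a vertex. Only in the rhombus and the fan do all the $60^\circ$ angles occur at vertices of one colour. For the rhombus, $v$ has degree $2$, contrary to (b). For the fan, $v$ has three facet corners, and the vertex common to the four triangles is a neighbour of $v$ lying in all three facets, contrary to (d).

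If a polygon of length $7$ makes no angle of $60^\circ$, then it turns six times in the same direction and goes straight once. But there is no equiangular hexagon with sides $2,1,1,1,1,1$.
\end{proof}

\subsection{Case (C)}
Assign $120^\circ$ to all facet corners at ordinary vertices. The angles at $v$ sum to $60^\circ\cdot w(v)\geq360^\circ$, and inner facet faces have at least $6$ sides. So (V) and (F) hold.

\subsection{Case (D)}
Assign $120^\circ$ to a facet corner at an ordinary vertex $v$ if the corner is acute or $w(v)=6$. Otherwise assign $90^\circ$.

If $w(v)=6$, the angles at $v$ sum to $360^\circ$. If $w(v)=7$, there are at most three facet corners and one is acute, so the sum is at least $420^\circ-2\cdot30^\circ$. If $w(v)\geq8$, the sum is at least $45^\circ\cdot w(v)$. This proves (V).

If $w(v)=6$ and $v$ has a facet corner, then $\gamma_v$ is the hexagon around a vertex of $L$. Such a corner is obtuse. Moreover, along each of its two edges, the triangle shared with the neighbouring facet lies on the inside of the turn. In particular, every straight corner at an ordinary vertex receives $90^\circ$.

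Condition (F) is clear for an inner facet face with at least $6$ sides, or with a corner at the base vertex. Consider any other inner facet face. Up to symmetry, its holonomy is the translation by $k\in\{4,5\}$ in $\Z[\eta]$. If the face has $k$ sides, all its corners are straight and (F) holds.

Otherwise $k=4$, and the five sides are the steps $1,1,1,\eta,\overline\eta$ in some order. It is enough to find two corners receiving $90^\circ$. If the steps $\eta$ and $\overline\eta$ are cyclically adjacent, there are two straight corners. If not, each of these two sides has a left turn at one end and a right turn at the other. The shared triangle along such a side cannot lie on the inside of both turns. So one of its two obtuse corners has $w\neq6$, and receives $90^\circ$. This proves (F), and completes the proof of Proposition~\ref{prop:main}.

\section{Table and proofs of the theorems}\label{sec:table}

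Table~\ref{tbl:all} lists, up to interchanging $\bs$ and $\bt$, all pairs in Theorems~\ref{main444} and~\ref{main363}, together with the two undecided pairs. In the rows marked (A)--(D) the polytope exists and is infinite by Lemma~\ref{lem:conclusion}. The rows marked ``known'' are the finite polytopes in \cite[Sections 10C and 11E]{ARP}. With Lemma~\ref{lem:special}, this proves both theorems.

\begin{table}[h]
\caption{Overview of all cases.\label{tbl:all}}
\begin{tabular}{|c|c|c||c|c|}
\hline
Type & $\bs$ & $\bt$ & Method & $|B(\bs,\bt)|$\\ \hline\hline
$\{4,4,4\}$ & $(5,0)$ & $(3,0)$ & known & $3916800$\\
 & $(k,0)$, $k\geq7$ & $(3,0)$ & (B) & $\infty$\\
 & $(k,0)$, $k\geq4$ & $(l,0)$, $l\geq4$ & (A) & $\infty$\\ \hline
$\{3,6,3\}$ & $(3,0)$ & $(3,0)$ & known & $2916$\\
 & $(2,2)$ & $(3,0)$ & known & $41472$\\
 & $(4,0)$ & $(3,0)$ & known & $241920$\\
 & $(5,0)$ & $(3,0)$ & undecided & ?\\
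 & $(2,2)$ & $(2,2)$ & undecided & ?\\
 & $(4,0)$ or $(5,0)$ & $(2,2)$ & Lemma~\ref{lem:special} & $\infty$\\
 & $(4,0)$ or $(5,0)$ & $(4,0)$ or $(5,0)$ & (D) & $\infty$\\
 & $(k,0)$, $k\geq6$, or $(k,k)$, $k\geq3$ & $\neq(1,1),(2,0)$ & (C) & $\infty$\\ \hline
\end{tabular}
\end{table}

\end{document}
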